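\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Au}{\widetilde{\mathcal{A}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of norm-controlled inversion]
{A short proof of norm-controlled inversion in weighted convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om$ be a weight on a discrete group $G$. Samei and Shepelska found conditions on $\om$ under which $\ell^p(G,\om)$ is a Banach algebra with norm-controlled inversion in $C^*_r(G)$. We give a one-page, self-contained proof of their theorem. The iterated estimates of the earlier proofs are replaced by the spectral radius formula, applied to a single element of an algebra of bounded families. The same argument proves their theorem for non-discrete groups.
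\end{abstract}

\maketitle

\section{Introduction}

Wiener's lemma guarantees that certain inverses exist, but it says nothing about their size. Nikolski \cite{Nik} studied this question systematically. He showed that for an infinite discrete abelian group $G$, the norm of an inverse in $\ell^1(G)$ cannot be bounded in terms of the norm of the element and the minimum modulus of its Fourier transform. Such bounds do hold in suitable weighted algebras on $\mathbb{Z}$, by the work of El-Fallah, Nikolski and Zarrabi \cite{ENZ}.

Gr\"ochenig and Klotz \cite{GK} formulated the problem for a pair $\A\subseteq\B$ of Banach algebras with a common unit. In their terminology, $\A$ \emph{admits norm-controlled inversion} in $\B$ if, for some function $h:(0,\infty)^2\to(0,\infty)$, every $a\in\A$ that is invertible in $\B$ satisfies
\[
a^{-1}\in\A\qquad\text{and}\qquad \|a^{-1}\|_\A\le h(\|a\|_\A,\|a^{-1}\|_\B).
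\]
The first condition alone says that $\A$ is \emph{inverse-closed} in $\B$. The main theorem of Samei and Shepelska \cite[Theorem 4.1]{SS}, restated below as Theorem~\ref{main}, gives norm-controlled inversion of $\ell^p(G,\om)$ in the reduced group $C^*$-algebra $C^*_r(G)$ for a large class of weights.

Their proof passes through the modified differential inequality \eqref{diff} below, which it uses twice. First, Brandenburg's spectral radius argument \cite{Bra} and Hulanicki's lemma \cite{Hul} give inverse-closedness. Norm control then takes a second and much longer argument, which goes back to Sun \cite{Sun} and to \cite{GK}. One iterates the inequality along the powers $c^{2^k}$, solves the resulting recursion, reaches all powers through binary expansions, and bounds the Neumann series by an infinite product. The later treatments \cite{ShS,Flo,Jau} rest on the same iteration, and in \cite{ShS} the spectral radius method is described as giving no estimate for the inverse.

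The purpose of this paper is to show that the second argument can be omitted. We regard all the elements whose inverses are to be bounded as the coordinates of \emph{one} element of the algebra $\ell^\infty(I,\A)$ of bounded families. Brandenburg's argument shows that this element is invertible. Its inverse is a bounded family, and this is exactly norm control.

The tools involved are old. The passage to $n$-th roots is from \cite{Bra}, and the use of $1-a^*a$ is standard \cite{Hul,GK}. For commutative algebras, the connection between bounds on inverses and uniform versions of the spectral radius formula is due to Bj\"ork \cite{Bjo}; see also \cite{Olo,AD}. Kania and Ma\'slany \cite{KM} noted that differential inequalities pass to ultrapowers, while quoting \cite{GK} for norm control. Our convolution estimates are, with one small change, those of \cite{OS,SS}, and we prove them in full. The contribution of this paper is the deduction of norm control in Section~\ref{S:abstract}, which we have not found in the literature.

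Sections~\ref{S:abstract}--\ref{S:discrete} contain the whole proof of the main theorem. Section~\ref{S:abstract} gives the Banach algebra argument, Section~\ref{S:estimates} the convolution estimates, and Section~\ref{S:discrete} combines them. The remainder recovers two further results of \cite{SS}. Non-discrete groups are treated in Section~\ref{S:nondiscrete}, and an explicit controlling function is derived in the Appendix.

\section{Norm-controlled inversion from a single spectral radius}\label{S:abstract}

Our Banach $*$-algebras have an isometric involution and a bounded product. Multiplying the norm by a constant does not affect norm-controlled inversion, so in this section we take the norm to be submultiplicative. The unit need not have norm one. We write $\rho(c)=\lim_n\|c^n\|^{1/n}$ for the spectral radius. If a Banach $*$-algebra $\A$ is a unital $*$-subalgebra of a $C^*$-algebra $\B$, then $\|a\|_\B\le\|a\|_\A$, because $\|a\|_\B^2=\rho_\B(a^*a)\le\rho_\A(a^*a)\le\|a\|_\A^2$.

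\begin{prop}\label{abstract}
Let a Banach $*$-algebra $\A$ be a $*$-subalgebra of a $C^*$-algebra $\B$ with the same unit. Suppose that for some $C>0$ and $0<\theta<1$,
\begin{equation}\label{diff}
\|a^2\|_\A\le C\|a\|_\A^{1+\theta}\|a\|_\B^{1-\theta},\quad a\in\A.
\end{equation}
Then $\A$ is inverse-closed and admits norm-controlled inversion in $\B$.
\end{prop}

\begin{proof}
For a non-empty set $I$, let $\ell^\infty(I,\A)$ be the unital Banach algebra of bounded families $c=(c_i)_{i\in I}$ in $\A$, with coordinatewise operations and norm $\|c\|_\A=\sup_i\|c_i\|_\A$. Put also $\|c\|_\B=\sup_i\|c_i\|_\B$. Applying \eqref{diff} to each $c_i^n$ gives
\[
\|c^{2n}\|_\A\le C\|c^n\|_\A^{1+\theta}\|c\|_\B^{n(1-\theta)}.
\]
Taking $n$-th roots and letting $n\to\infty$, we get $\rho(c)^2\le\rho(c)^{1+\theta}\|c\|_\B^{1-\theta}$, that is,
\begin{equation}\label{radius}
\rho(c)\le\|c\|_\B,\quad c\in\ell^\infty(I,\A).
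\end{equation}

Now fix $M>0$, and let $I$ be the set of all $a\in\A$ that are invertible in $\B$ with $\|a\|_\A\le1$ and $\|a^{-1}\|_\B\le M$. We may assume that $I$ is non-empty. Each $a\in I$ satisfies $M^{-2}\le a^*a\le1$ in $\B$. Hence the family
\[
c=(1-a^*a)_{a\in I}
\]
has $\rho(c)\le\|c\|_\B\le1-M^{-2}<1$. It follows that $1-c=(a^*a)_{a\in I}$ has an inverse $b=(b_a)_{a\in I}$ in $\ell^\infty(I,\A)$. Thus, for every $a\in I$,
\[
a^{-1}=b_aa^*\in\A\qquad\text{and}\qquad\|a^{-1}\|_\A\le\|b\|_\A=:\varphi(M).
\]
By homogeneity, $h(x,y)=\varphi(xy)/x$ is a controlling function.
\end{proof}

\begin{rem}\label{only}
The second paragraph of the proof uses only \eqref{radius}. It is essential to have \eqref{radius} for families: the algebra $\ell^1(\mathbb{Z})$ satisfies it for single elements and has no norm control. The role of \eqref{diff} is that it survives taking suprema.
\end{rem}

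\section{Two norm estimates for $\ell^p(G,\om)$}\label{S:estimates}

Let $G$ be a discrete group. A \emph{weight} on $G$ is a non-negative function $\om$ with $\om(e)=1$, $\om(x^{-1})=\om(x)$ and $\om(xy)\le\om(x)\om(y)$. These conditions force $\om\ge1$. Fix $1\le p<\infty$, with conjugate index $q\in(1,\infty]$. The Banach space $\ell^p(G,\om)$ consists of the functions $f$ for which $\|f\|_{p,\om}=\|f\om\|_p$ is finite.

The hypothesis of \cite{SS} is that there are a bounded positive function $u$ on $G$ and numbers $s<q$ and $r>0$ such that, with $\sigma=\om u$,
\begin{gather}
\inf_G\sigma>0,\qquad\frac{\om(xy)}{\om(x)\om(y)}\le u(x)+u(y),\quad x,y\in G,\label{H1}\\
\sum_{x\in G}u(x)^s\om(x)^r<\infty.\label{H2}
\end{gather}
As $u$ is bounded, we may increase $s$ and assume $1\le s<q$. Put
\[
\eps=r/s,\qquad v=u\om^\eps,
\]
so that \eqref{H2} reads $v\in\ell^s(G)$.

The estimates below are those of \cite[Section 3]{SS}, except that the supremum norm takes the place of the $\ell^2$-norm.

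\begin{lem}\label{estimates}
Assume \eqref{H1} and \eqref{H2}. There are $K>0$ and $0<\theta<1$ such that for all $f,g\in\ell^p(G,\om)$,
\begin{align}
\|f\sigma\|_1&\le K\|f\|_{p,\om}^\theta\|f\|_\infty^{1-\theta},\label{holder}\\
\|f*g\|_{p,\om}&\le\|f\sigma\|_1\|g\|_{p,\om}+\|f\|_{p,\om}\|g\sigma\|_1.\label{young}
\end{align}
\end{lem}

\begin{proof}
The index $\alpha=p/(p-\theta)$ conjugate to $p/\theta$ tends to $q$ as $\theta\uparrow1$. Choose $\theta\in(0,1)$ with $\alpha\ge s$ and $1-\theta\le\eps$. Then
\begin{equation}\label{pointwise}
|f|\sigma\le(|f|\om)^\theta\,|f|^{1-\theta}\,v,
\end{equation}
and H\"older's inequality gives \eqref{holder} with $K=\|v\|_\alpha\le\|v\|_s<\infty$.

By \eqref{H1} we have $\om(xy)\le\sigma(x)\om(y)+\om(x)\sigma(y)$, and so
\[
|f*g|\,\om\le(|f|\sigma)*(|g|\om)+(|f|\om)*(|g|\sigma).
\]
Young's inequality now gives \eqref{young}.
\end{proof}

\section{Norm control for $\ell^p(G,\om)$ in $C^*_r(G)$}\label{S:discrete}

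We can now prove the theorem of Samei and Shepelska. Recall that $\om$ is \emph{weakly subadditive} if $\om(xy)\le D(\om(x)+\om(y))$ for some constant $D$.

\begin{thm}\label{main}
Let $\om$ be a weight on a discrete group $G$, let $1\le p<\infty$, and assume \eqref{H1} and \eqref{H2}. Then $\ell^p(G,\om)$ is a Banach $*$-algebra under convolution, it is inverse-closed in $C^*_r(G)$, and it admits norm-controlled inversion in $C^*_r(G)$. The assumptions hold, in particular, when $\om$ is weakly subadditive and $\om^{-1}\in\ell^t(G)$ for some $0<t<q$.
\end{thm}

\begin{proof}
Since $\|f\|_\infty\le\|f\|_{p,\om}$, estimate \eqref{holder} gives $\|f\sigma\|_1\le K\|f\|_{p,\om}$. Hence convolution is bounded on $\ell^p(G,\om)$ by \eqref{young}, and $\ell^p(G,\om)\subseteq\ell^1(G)\subseteq C^*_r(G)$ because $\inf\sigma>0$. The common unit is $\delta_e$, and the involution $f^*(x)=\overline{f(x^{-1})}$ is isometric because $\om$ is symmetric.

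From $f(x)=\langle f*\delta_e,\delta_x\rangle$ we see that $\|f\|_\infty\le\|f\|_{C^*_r(G)}$. Therefore Lemma~\ref{estimates} gives
\[
\|f*f\|_{p,\om}\le2K\|f\|_{p,\om}^{1+\theta}\|f\|_{C^*_r(G)}^{1-\theta},
\]
and Proposition~\ref{abstract} applies. For the last assertion, take $u=D/\om$, any $s\in(t,q)$, and $r=s-t$.
\end{proof}

\section{The unitized algebra on a non-discrete group $G$}\label{S:nondiscrete}

Now let $G$ be locally compact, with left Haar measure $|\cdot|$ and modular function $\Delta$, so that $|Ex|=\Delta(x)|E|$. We keep the notation and assumptions of Section~\ref{S:estimates}, with $\om$ and $u$ measurable and with an integral in \eqref{H2}. Thus $v\in L^s(G)$. Two facts that were automatic for discrete groups now need a proof.

\begin{lem}\label{regular}
The group $G$ is unimodular, and $u$ can be chosen so that $v\in L^s(G)\cap L^\infty(G)$.
\end{lem}

\begin{proof}
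Choose a relatively compact set $E$ of positive measure on which $\om$ is bounded, say by $R$. For $z\in E$, both $\om(zx)$ and $\om(xz)$ lie between $\om(x)/R$ and $R\om(x)$. Consequently,
\[
\om(xy)\le R^2\om(zx\cdot yz)\le R^4\om(x)\om(y)\bigl(u(zx)+u(yz)\bigr).
\]
Averaging over $z$, we find that the bounded function
\[
\tilde u(x)=\frac{R^4}{|E|}\int_E\bigl(u(zx)+u(xz)\bigr)\,dz
\]
satisfies both parts of \eqref{H1}. The function $\tilde v=\tilde u\om^\eps$ is at most a constant multiple of $\int_E(v(zx)+v(xz))\,dz$. So $\tilde v\in L^s(G)$ by Minkowski's inequality, and $\tilde v(x)\le C_1(1+\Delta(x)^{-1/s})$ by H\"older's inequality. It remains to show that $\Delta\equiv1$.

Suppose that $\Delta(x)\ge1$, and let $L=\lim_n\om(x^n)^{1/n}\ge1$. Then
\[
\om(x^{2n})\le2\tilde v(x^n)\om(x^n)^{2-\eps}\le4C_1\om(x^n)^{2-\eps},
\]
so $L^2\le L^{2-\eps}$ and $L=1$. On $Ex^n$ we have $v\ge u\ge(\inf\sigma)/(R\om(x^n))$. As $v\in L^s(G)$, this gives $\Delta(x)^n|E|\le C_2\om(x^n)^s$ for all $n$. Hence $\Delta(x)\le L^s=1$, and $G$ is unimodular.
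\end{proof}

\begin{rem}
The boundedness of $v$ matters when $p=1$. The proof of \cite[Theorem 3.2]{SS} requires $(1-\theta)\alpha<r$, with $\alpha$ as in the next proof, whereas for $p=1$ this product equals $2$ for every $\theta$. Lemma~\ref{regular} covers this case as well.
\end{rem}

Let $\A=L^p(G,\om)\cap L^2(G)$ with $\|f\|_\A=\max\{\|f\|_{p,\om},\|f\|_2\}$, and let $\Au=\A\oplus\C1$ have the norm $\|f+\lambda1\|=\|f\|_\A+|\lambda|$. The element $f+\lambda1$ acts on $L^2(G)$ by $\xi\mapsto f*\xi+\lambda\xi$. The following is \cite[Theorem 5.10]{SS}.

\begin{thm}\label{nondiscrete}
Under the assumptions of this section, let $G$ be non-discrete. Then $\Au$ is a Banach $*$-algebra which is inverse-closed and admits norm-controlled inversion in $\B=B(L^2(G))$.
\end{thm}

\begin{proof}
Take $u$ as in Lemma~\ref{regular}, and define $\alpha$ by $\theta/p+(1-\theta)/2+1/\alpha=1$. Again $\alpha\to q$ as $\theta\uparrow1$, so we can arrange that $\alpha\ge s$ and $1-\theta\le\eps$. Then $v\in L^\alpha(G)$, and \eqref{pointwise} gives
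\[
\|f\sigma\|_1\le\|v\|_\alpha\|f\|_{p,\om}^\theta\|f\|_2^{1-\theta}.
\]
By unimodularity, the involution is isometric and the proof of \eqref{young} remains valid. Also $\|f*g\|_2\le\|f\|_1\|g\|_2$ and $\|f\|_1\le\|f\sigma\|_1/\inf\sigma$. Thus $\A\subseteq L^1(G)$ is a Banach $*$-algebra, and
\begin{equation}\label{diff2}
\|f*f\|_\A\le C\|f\|_\A^{1+\theta}\|f\|_2^{1-\theta},\quad f\in\A.
\end{equation}
Since $G$ is not discrete, it has open sets $U$ of arbitrarily small positive measure. The unit vectors $\xi=|U|^{-1/2}1_U$ satisfy $\|f*\xi\|_2\le\|f\|_2|U|^{1/2}$, and hence
\begin{equation}\label{scalar}
|\lambda|\le\|f+\lambda1\|_\B.
\end{equation}
As $L^1(G)$ acts faithfully on $L^2(G)$, it follows that $\Au$ embeds in $\B$.

By Remark~\ref{only}, it suffices to prove \eqref{radius} for $c\in\ell^\infty(I,\Au)$. Write $c=f+\lambda$, where $f=(f_i)$ is a bounded family in $\A$ and $\lambda$ is a bounded family of scalars. The convolution powers satisfy $\|f_i^n\|_2\le\|f\|_\B^{n-1}\|f\|_\A$. So \eqref{diff2}, applied to each $f_i^n$, gives $\rho(f)\le\|f\|_\B$ exactly as in Proposition~\ref{abstract}. Since $f$ and $\lambda$ commute, \eqref{scalar} yields
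\[
\rho(c)\le\rho(f)+\rho(\lambda)\le\|f\|_\B+\|\lambda\|_\B\le3\|c\|_\B.
\]
Applying this to $c^n$ and taking $n$-th roots removes the factor $3$.
\end{proof}

\section{Appendix}

Theorems~\ref{main} and~\ref{nondiscrete} assert the existence of a controlling function, and the proofs above give no formula for it. If a formula is wanted in the setting of Proposition~\ref{abstract}, one can use the iteration of \cite{Sun,GK}. Stopping it at the first small power avoids the analysis of an infinite product. The resulting bound implies \cite[Proposition 2.3]{SS}, which has an additional power of $\ln\nu$ in the exponent.

\begin{prop}
In the setting of Proposition~\ref{abstract}, put $\gamma=\log_2(1+\theta)$. There is $C'>0$ such that every invertible $a\in\A$ satisfies
\[
\|a^{-1}\|_\A\le\frac{2}{\|a\|_\A}\exp\bigl(C'\nu^{2\gamma/(1-\gamma)}\bigr),\qquad\text{where }\nu=\|a\|_\A\|a^{-1}\|_\B\ge1.
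\]
\end{prop}

\begin{proof}
We may assume that $C\ge1$ and $\|a\|_\A=1$. Put $c=1-a^*a$ and $t=\exp(-\nu^{-2})$, so that $\|c\|_\B\le t$. By \eqref{diff}, the numbers $x_k=C^{1/\theta}t^{-2^k}\|c^{2^k}\|_\A$ satisfy $x_{k+1}\le x_k^{1+\theta}$. Moreover $x_0\le e^L$, where $L=1+\ln\bigl(C^{1/\theta}(\|1\|_\A+1)\bigr)\ge1$. Hence
\[
\|c^{2^k}\|_\A\le\exp\bigl(L2^{\gamma k}-2^k\nu^{-2}\bigr),\quad k\ge0.
\]
Let $N$ be the least integer with $2^{(1-\gamma)N}\ge2L\nu^2$. Then $\|c^{2^N}\|_\A\le e^{-1}<1/2$. The identity $a^{-1}=(1-c^{2^N})^{-1}\prod_{k=0}^{N-1}(1+c^{2^k})\,a^*$ therefore gives
\[
\|a^{-1}\|_\A\le2\prod_{k=0}^{N-1}\exp\bigl(2L2^{\gamma k}\bigr)\le2\exp\bigl(2L2^{\gamma N}/\theta\bigr).
\]
Finally, $2^{\gamma N}\le2(2L\nu^2)^{\gamma/(1-\gamma)}$ by the minimality of $N$.
\end{proof}

\end{document}
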